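# Regularity and uniform convergence of densities for sums of randomly rotated matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalue distribution of $A+UBU^*$, where $U$ is a Haar unitary matrix of size $N$, is approximated by the free convolution of the eigenvalue distributions of $A$ and $B$. We show that, for the expected distribution, this approximation holds uniformly at the level of densities, with error $O((\log N/N)^{1/4})$. The expected density is also Hölder continuous with exponent $1/3$, with a constant independent of $N$. Edges, cusps and outliers are allowed. We assume only bounded norms and a quantitative form of the condition that rules out atoms in the free convolution. Neither of the exponents $1/3$ and $1/4$ can be increased.

## 1. Introduction

Let $A$ and $B$ be Hermitian $N\times N$ matrices of norm at most $1$, with empirical eigenvalue distributions $\mu_A$ and $\mu_B$, and let $U$ be Haar distributed on the unitary group. Denote by $\mu_N$ the expected empirical eigenvalue distribution of
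$$H=A+UBU^*.$$
Voiculescu [19] proved that $\mu_N$ is close to the free convolution $\mu_A\boxplus\mu_B$ in the weak topology when $N$ is large; see also [18]. Kargin [14, 15] showed that the approximation persists on shrinking intervals. Bao, Erdős and Schnelli reached intervals slightly longer than the eigenvalue spacing, first in the bulk [2] and then at square root edges [3]. Under regularity assumptions on the summands, Che and Landon [11] identified the bulk correlation functions, tested against smooth functions on the scale $1/N$.

These results involve some averaging in the spectral variable, so they do not control the density of $\mu_N$ at a point. The results on optimal scales are also confined to the bulk and to regular edges. An exact formula for the joint eigenvalue density is known [20], but it is an oscillatory integral whose dimension grows with $N$.

There are reasons to expect more. The density of a free convolution is bounded when the factors have no large atoms [4], and it is Hölder continuous with exponent $1/3$ when one factor is semicircular [8]. In the free central limit theorem, weak convergence improves to uniform convergence of densities [6]. In finite dimensions, the sum of an arbitrary matrix and a Gaussian invariant matrix has an expected density that is bounded independently of $N$ [1]. One is led to ask whether the density of $\mu_N$ is regular uniformly in $N$, and whether it converges uniformly. As far as we know, even boundedness, that is, a Wegner estimate for $H$, has not been established.

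We answer both questions affirmatively. Given $\delta\in(0,1)$, call $x\in\mathbb R$ a *$\delta$-regular point* if
$$\mu_A([s-\delta,s+\delta])+\mu_B([x-s-\delta,x-s+\delta])\le1-\delta,\qquad s\in\mathbb R.\tag{1.1}$$
Some condition of this kind is needed, since $\mu_A\boxplus\mu_B$ has an atom at $x$ whenever $\mu_A(\{s\})+\mu_B(\{x-s\})>1$ for some $s$ [7]. On an interval of $\delta$-regular points, we show that the densities $p_N$ of $\mu_N$ and $p$ of $\mu_A\boxplus\mu_B$ satisfy
$$|p_N(x)-p_N(x')|\le C|x-x'|^{1/3},\qquad |p_N(x)-p(x)|\le C\Big(\frac{\log N}{N}\Big)^{1/4}$$
for $N\ge8/\delta$, where $C$ depends only on $\delta$ (Theorems 6.1 and 6.2). Nothing is assumed about the shape of $p$. Both exponents are optimal. We do not know whether the logarithm can be removed, and we do not treat orthogonal conjugation.

The proof begins with an exact formula. It expresses the derivative of the Cauchy transform of $\mu_N$ as an average of products of an expected determinant and an expected reciprocal determinant. The second factors solve a linear differential equation that preserves the positive cone of a Hermitian form with one positive square. This resembles the nesting of Weyl disks for canonical systems. It allows us to compare these factors with the subordination functions of $\mu_A\boxplus\mu_B$ by means of the Schwarz lemma, at any distance from the real line.

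Section 2 introduces the Hermitian form, and Section 3 derives the exact formulas. Section 4 gives their counterparts for free convolution. The two kinds of factors are estimated in Section 5, and the main results are proved in Section 6. Appendix A contains an example showing that the exponents are sharp.

## 2. A Schwarz lemma for arrays

We write $z=x+i\eta$ for points of the upper half-plane $\mathbb H$. An *array* is a family $V=(V_{ij})_{i,j=1}^N$ of complex numbers. Products and complex conjugates of arrays are taken entrywise, and we set
$$\langle V\rangle=\frac1{N^2}\sum_{i,j}V_{ij},\qquad\|V\|^2=\langle|V|^2\rangle,\qquad (JV)_{ij}=\frac1N\sum_kV_{kj}+\frac1N\sum_lV_{il}-V_{ij}.$$
The operator $J$ is real and selfadjoint. It equals $1$ on constant arrays and $0$ on arrays $(u_i+v_j)$ with $\sum u_i=\sum v_j=0$. It equals $-1$ on the space $\mathcal E_0$ of arrays whose row and column sums vanish. Thus $J^3=J$, and $J^2$ is the orthogonal projection onto $\mathcal E=\mathbb C1\oplus\mathcal E_0$. Define
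$$[V,X]=\langle(JV)\overline X\rangle,\qquad\mathcal C=\{V\in\mathcal E:[V,V]>0\}.$$
For $V\in\mathcal E$ we have $[V,1]=\langle V\rangle$ and $[V,V]=2|\langle V\rangle|^2-\|V\|^2$. The form is nondegenerate on $\mathcal E$ and has exactly one positive square. It is therefore negative definite on the $[\cdot,\cdot]$-orthogonal complement in $\mathcal E$ of any element of $\mathcal C$. Consequently, for $X,Y\in\mathcal C$ we have $[X,Y]\neq0$, and we can define
$$\tau(X,Y)=\Big(1-\frac{[X,X][Y,Y]}{|[X,Y]|^2}\Big)^{1/2}\in[0,1).$$
Both $\mathcal C$ and $\tau$ are invariant under conjugation. The first lemma is a form of the Schwarz–Pick lemma for the ball.

**Lemma 2.1.** *Let $X,Y\in\mathcal C$, $\tau=\tau(X,Y)$, and $c=[X,Y]/[Y,Y]$. Let $V:\mathbb H\to\mathcal C$ be analytic. Then:*

1. *For every $Z\in\mathcal C$, we have $\big|[X,Z]/[Y,Z]-c\big|\le\tau|c|$.*
2. *For every $z\in\mathbb H$,*
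$$\Big|\frac{[V'(z),X]}{[V(z),X]}-\frac{[V'(z),Y]}{[V(z),Y]}\Big|\le\frac\tau\eta.$$
*If $Y=V(z)$, the right side can be replaced by $\tau/(2\eta)$.*
3. *For fixed $x$, the quotient $[V,V]/(\eta|\langle V\rangle|^2)$ is nonincreasing in $\eta$.*

*Proof.* Write $X=cY+X_0$ and $Z=c'Y+Z_0$ with $[X_0,Y]=[Z_0,Y]=0$. Then $-[X_0,X_0]=\tau^2|c|^2[Y,Y]$ and $-[Z_0,Z_0]<|c'|^2[Y,Y]$. Since
$$\frac{[X,Z]}{[Y,Z]}-c=\frac{[X_0,Z_0]}{\overline{c'}\,[Y,Y]},$$
part (1) follows from the Cauchy–Schwarz inequality.

Part (2) is trivial if $\tau=0$. Otherwise, (1) gives $[V,X]/[V,Y]=\overline c\,(1+\tau\varphi)$ with $\varphi$ analytic and $|\varphi|\le1$. The Schwarz–Pick inequality $|\varphi'|\le(1-|\varphi|^2)/(2\eta)$ bounds the logarithmic derivative of this quotient by $\tau(1+|\varphi|)/(2\eta)$. If $Y=V(z)$, then $\varphi(z)=0$. This proves (2).

Taking $X=1$ and $Y=V(z)$ in (2), we obtain $\partial_\eta\log([V,V]/|\langle V\rangle|^2)\le1/\eta$, which is (3). ∎

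Let $a=(a_1,\dots,a_N)$ and $b=(b_1,\dots,b_N)$ be the eigenvalues of $A$ and $B$. Define an array $d=d(z)$ by
$$d_{ij}=z-a_i-b_j.$$
Condition (1.1) enters our estimates only through the next lemma.

**Lemma 2.2.** *If $x$ is $\delta$-regular, then every array $V$ satisfies*
$$\frac\delta2\|V\|^2\le-[V,V]+\frac{16}{\delta^3}\|(\Re d)V\|^2.$$

*Proof.* Let $\mathcal Z=\{(i,j):|x-a_i-b_j|\le\delta/2\}$. Write $V=V_1+V_2$, where $V_1$ is supported on $\mathcal Z$ and $V_2$ on its complement. Let $\beta_i$ and $\alpha_j$ be the proportions of row $i$ and column $j$ that lie in $\mathcal Z$. If $(i,j)\in\mathcal Z$, then (1.1) with $s=a_i$ gives $\alpha_j+\beta_i\le1-\delta$. Applying the Cauchy–Schwarz inequality in each row and column, we get
$$[V_1,V_1]+\|V_1\|^2\le\frac1{N^2}\sum_{(i,j)\in\mathcal Z}(\alpha_j+\beta_i)|V_{ij}|^2\le(1-\delta)\|V_1\|^2.$$
Hence
$$[V,V]\le-\delta\|V_1\|^2+2\|V_1\|\|V_2\|+\|V_2\|^2\le-\frac\delta2\|V\|^2+\frac4\delta\|V_2\|^2.$$
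Finally, $\|V_2\|\le(2/\delta)\|(\Re d)V\|$. ∎

## 3. The expected Cauchy transform

For $a,b\in\mathbb R^n$ and a Haar unitary $U$ of size $n$, put $M=z-\operatorname{diag}a-U(\operatorname{diag}b)U^*$ and
$$P(z;a,b)=\mathbb E\det M,\qquad Q(z;a,b)=\mathbb E\,(\det M)^{-1}.$$
The polynomial $P$ is a finite free convolution. By [17], it has only real zeros, and it is given by a permanent:
$$P(z;a,b)=\frac1{n!}\operatorname{per}(z-a_i-b_j)_{i,j=1}^n.\tag{3.1}$$
For positive definite $M$, the number $1/\det M$ is the mean of $(v^*Mv)^{-n}$ over the unit sphere of $\mathbb C^n$. Use this for large real $z$, note that $v$ and $U^*v$ are independent, and continue analytically. The result is
$$Q(z;a,b)=\mathbb E\,(z-r\cdot a-s\cdot b)^{-n},\tag{3.2}$$
where $r$ and $s$ are independent and uniformly distributed on the simplex of probability vectors.

We return to $n=N$. Let $a^{-i}$ be obtained from $a$ by deleting $a_i$, and let $a^{+i}$ be obtained by repeating $a_i$. Define arrays
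$$f_{ij}=P(z;a^{-i},b^{-j}),\qquad g_{ij}=Q(z;a^{+i},b^{+j}),\qquad S=df,\qquad T=dg.$$
As $z\to\infty$, each entry of $S$ is asymptotic to $z^N$, and each entry of $T$ to $z^{-N}$.

**Proposition 3.1.** *The arrays $S$ and $T$ belong to $\mathcal E$, and*
$$S'=NJf,\qquad T'=-NJg.\tag{3.3}$$

*Proof.* By (3.1) and expansion of the permanent, every row and column of $S$ has mean $P(z;a,b)$. Thus $S\in\mathcal E$. Let $\pi_{ik,jl}$ be the permanent of $d$ with rows $i,k$ and columns $j,l$ removed. Then
$$(N-1)!\,f'_{ij}=\sum_{k\ne i}\sum_{l\ne j}\pi_{ik,jl}.$$
Multiply each term by $d_{ij}=d_{il}+d_{kj}-d_{kl}$ and collect the resulting expansions of permanents. This gives
$$d_{ij}f'_{ij}=\sum_{k\ne i}f_{kj}+\sum_{l\ne j}f_{il}-(N-1)f_{ij},$$
which is the first equation in (3.3).

If two coordinates of a uniform probability vector in $\mathbb R^{N+1}$ are merged into the $i$th one, the new vector has density $Nr_i$ relative to the uniform law on the simplex in $\mathbb R^N$. Therefore (3.2) yields
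$$g_{ij}=N^2\,\mathbb E\big[r_is_jw^{-N-1}\big],\qquad w=z-r\cdot a-s\cdot b.$$
Let $\epsilon_i$ be the $i$th vertex of the simplex. The vector field $r_i(\epsilon_i-r)$ is tangent to the boundary and has divergence $1-Nr_i$. Hence, for smooth $\varphi$,
$$\mathbb E\big[r_i(a_i-r\cdot a)\varphi'(r\cdot a)\big]=\mathbb E\big[(Nr_i-1)\varphi(r\cdot a)\big].$$
We apply this identity in $r$ and in $s$, using $d_{ij}=w-(a_i-r\cdot a)-(b_j-s\cdot b)$. We obtain
$$d_{ij}g'_{ij}=-(N+1)g_{ij}+\Big(Ng_{ij}-\sum_kg_{kj}\Big)+\Big(Ng_{ij}-\sum_lg_{il}\Big).$$
This is the second equation in (3.3). Since $T'\in\mathcal E$ and $T$ vanishes at infinity, we have $T\in\mathcal E$. ∎

Let $G_N(z)=\int(z-t)^{-1}\,d\mu_N(t)$.

**Proposition 3.2.** *On $\mathbb H$ we have*
$$G_N'=-\langle fg\rangle,\qquad G_N=\langle Sg\rangle,\qquad[T,\overline S]=1.\tag{3.4}$$

*Proof.* We use standard facts about symmetric functions [16]. For diagonal $n\times n$ matrices $X,Y$, Schur orthogonality gives
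$$\mathbb E\,s_\lambda(XUYU^*)=s_\lambda(X)s_\lambda(Y)/s_\lambda(1^n).$$
In particular,
$$\mathbb E\det(1-XUYU^*)=\sum_{k=0}^n(-1)^k\frac{e_k(X)e_k(Y)}{\binom nk},\tag{3.5}$$
and, when the product of the norms of $X$ and $Y$ is small,
$$\mathbb E\det(1-XUYU^*)^{-1}=\sum_{m\ge0}\frac{h_m(X)h_m(Y)}{\binom{n+m-1}m}.\tag{3.6}$$

Let $s_{m,k}$ be the Schur function of the hook $(m+1,1^k)$. The $\ell$th power sum equals $\sum_{m+k+1=\ell}(-1)^ks_{m,k}$, and
$$(m+k+1)\,s_{m,k}(1^N)=N\binom{N+m}m\binom{N-1}k.$$
For $n=N$, it follows that
$$\mathbb E\log\det(1-XUYU^*)=-\frac1N\sum_{m\ge0}\sum_{k=0}^{N-1}(-1)^k\frac{s_{m,k}(X)s_{m,k}(Y)}{\binom{N+m}m\binom{N-1}k}.\tag{3.7}$$
Differentiating the generating function
$$\prod_l\frac{1+\beta X_l}{1-\alpha X_l}=1+(\alpha+\beta)\sum_{m,k}s_{m,k}(X)\alpha^m\beta^k$$
shows that $\partial s_{m,k}/\partial X_i=h_m(X^{+i})e_k(X^{-i})$. The mixed derivative of (3.7) in $X_i$ and $Y_j$ therefore factors. It equals $-1/N$ times the product of (3.5), evaluated at $(X^{-i},Y^{-j})$, and (3.6), evaluated at $(X^{+i},Y^{+j})$.

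Take $X_l=(z-a_l)^{-1}$ and $Y_l=b_l$, with $z$ large. The function $\mathcal L=\mathbb E\log\det(z-H)$ differs from (3.7) by a term independent of $b$. Moreover, $\partial_{a_i}=X_i^2\partial_{X_i}$ and $X_i^2=\det X^{+i}/\det X^{-i}$. Hence
$$\partial_{a_i}\partial_{b_j}\mathcal L=-\frac1Nf_{ij}g_{ij}.$$
Translating all the $a_i$, or all the $b_j$, amounts to translating $z$. Thus $NG_N'=\partial_z^2\mathcal L=\sum_{i,j}\partial_{a_i}\partial_{b_j}\mathcal L$. This proves the first identity for large $z$, and so on all of $\mathbb H$.

By (3.3), $dg'=-(NJ+1)g$. Therefore
$$\langle Sg\rangle'=N\langle gJf\rangle-\langle f(NJ+1)g\rangle=-\langle fg\rangle,$$
$$\langle SJT\rangle'=N\langle fT\rangle-N\langle Sg\rangle=0.$$
The other two identities follow by letting $z\to\infty$. ∎

**Proposition 3.3.** *On $\mathbb H$ we have*
$$\partial_\eta[S,S]=2N\eta\|f\|^2,\qquad\partial_\eta[T,T]=-2N\eta\|g\|^2.\tag{3.8}$$
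*Moreover, $T\in\mathcal C$ and $[g,g]\ge-\|g\|^2/N$.*

*Proof.* Since $\partial_\eta T=iT'$ and $T\in\mathcal E$,
$$\partial_\eta[T,T]=2\Re\big(-iN\langle g\overline T\rangle\big)=2\Re\big(-iN\langle\overline d\,|g|^2\rangle\big)=-2N\eta\|g\|^2.$$
The calculation for $S$ differs by a sign. Similarly, $(NJ+1)g=-dg'$ gives
$$\partial_\eta\big(N[g,g]+\|g\|^2\big)=2\Re\big(i\langle d\,|g'|^2\rangle\big)=-2\eta\|g'\|^2.$$
Both $[T,T]$ and $N[g,g]+\|g\|^2$ vanish at infinity, and $g\neq0$ for large $\eta$. The last two assertions follow by integration. ∎

## 4. Free additive convolution

Let $G$ be the Cauchy transform of $\mu_A\boxplus\mu_B$, and put $F=1/G$ and $\rho=-\Im G>0$. The Poisson formula shows that, for fixed $x$, the function $\eta\rho$ is nondecreasing in $\eta$ and $\rho/\eta$ is nonincreasing.

The subordination theorem [9, 5] provides analytic maps $\omega_1,\omega_2:\mathbb H\to\mathbb H$ such that
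$$G=\frac1N\sum_i\frac1{\omega_1-a_i}=\frac1N\sum_j\frac1{\omega_2-b_j},\qquad\omega_1+\omega_2-z=F.\tag{4.1}$$
They satisfy $\Im\omega_k\ge\eta$, and $\omega_k(z)/z\to1$ as $\eta\to\infty$. Set
$$u_i=\frac F{\omega_1-a_i}-1,\qquad v_j=\frac F{\omega_2-b_j}-1,\qquad W=F^{-N}\prod_i(\omega_1-a_i)\prod_j(\omega_2-b_j).$$
By (4.1), $\sum u_i=\sum v_j=0$ and $W'=NGW$. The arrays that play the roles of $g$ and $T$ are
$$\gamma_{ij}=\frac F{(\omega_1-a_i)(\omega_2-b_j)}=G(1+u_i)(1+v_j),\qquad R=d\gamma.$$
Another use of (4.1) gives $R_{ij}=1-u_iv_j$. Consequently,
$$R\in\mathcal E,\qquad\langle R\rangle=1,\qquad\langle\gamma\rangle=G,\qquad J\gamma=GR.\tag{4.2}$$
Write $\|u\|^2=N^{-1}\sum|u_i|^2$, and define
$$\kappa=[R,R]=1-\|u\|^2\|v\|^2,\qquad\Delta=[R,\overline R].$$
The function $\Delta$ is the usual stability factor of the subordination equations; compare [15, 2]. By (4.2), $G\kappa=\langle\gamma\overline R\rangle=\langle\overline d\,|\gamma|^2\rangle$. Taking imaginary parts, we get
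$$\rho\kappa=\eta\|\gamma\|^2.\tag{4.3}$$
In particular, $R\in\mathcal C$.

The reciprocal Cauchy transform of $\mu_A$ has the form $w-m-\int(w-t)^{-1}d\sigma(t)$, where $m\in\mathbb R$ and $\sigma$ is a positive measure whose mass is the variance of $\mu_A$. Hence $\|u\|^2=\Im F/\Im\omega_1-1\le\eta^{-2}$. The same holds for $v$, so
$$\|R-1\|\le\eta^{-2}.\tag{4.4}$$

**Convention.** Unless otherwise stated, $N\ge8/\delta$, the point $x\in[-3,3]$ is $\delta$-regular, and $0<\eta\le2$. In particular, $|d_{ij}|\le6$. The constants implicit in $\lesssim$ and $\asymp$ depend only on $\delta$. When $x$ is fixed, we regard all quantities as functions of $\eta$.

The following lemma has the same role as the Cauchy–Schwarz estimate behind Biane's cube root bound [8].

**Lemma 4.1.** *Put $\Lambda=(\kappa|\Delta|)^{-1/2}$. Then:*

1. *$\|\gamma\|\asymp1$, $|G|\lesssim1$, and $\rho\asymp\eta/\kappa$. In particular, $\kappa\gtrsim\eta$.*
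2. *$\rho(\eta')\gtrsim\rho(\eta)$ for $\eta\le\eta'\le2$.*
3. *$|\Delta|\ge\kappa$ and $|G'|\lesssim\Lambda\lesssim\min\{\eta^{-2/3},\rho/\eta\}$.*

*Proof.* We have $[\gamma,\gamma]=[J\gamma,J\gamma]=|G|^2\kappa\ge0$ and $1\le\|R\|^2\le2$. Lemma 2.2 gives $\|\gamma\|\lesssim1$, while $\|\gamma\|\ge\|R\|/6$. Now (1) follows from (4.2) and (4.3). Part (2) follows from (1) and Lemma 2.1(3), applied to $R$.

For (3), we apply Lemma 2.2 to the real array $V=\Im\gamma$. It satisfies
$$\langle V\rangle=-\rho,\qquad(\Re d)V=\Im R-\eta\,\Re\gamma,\qquad JV=(\Re G)\Im R-\rho\,\Re R.$$
Since $[V,V]=[JV,JV]$ and $[\Re R,\Re R]\ge\kappa>0$, we obtain
$$\rho^2\le\|V\|^2\lesssim\|\Im R\|^2+\rho\|\Im R\|+\eta^2.$$
Hence $\rho^2\lesssim\|\Im R\|^2+\kappa$. On the other hand, $\Im R\in\mathcal E_0$, so $\Re\Delta=\kappa+2\|\Im R\|^2$. Therefore $|\Delta|\ge\kappa$ and
$$\kappa|\Delta|\gtrsim\kappa^2+\kappa\rho^2\gtrsim\kappa^2+\frac{\eta^2}\kappa\ge\eta^{4/3}.$$
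Also, $\Lambda\le1/\kappa\lesssim\rho/\eta$.

Finally, differentiate $J\gamma=Gd\gamma$, multiply by $\gamma$, and average. The terms containing $\gamma'$ cancel, leaving $G'\langle R\gamma\rangle=-G\langle\gamma^2\rangle$. Since $\langle R\gamma\rangle=\langle(JR)(J\gamma)\rangle=G\Delta$, we get $|G'|\le\|\gamma\|^2/|\Delta|\lesssim\Lambda$. ∎

## 5. Estimates for the expected determinants

We first estimate $f$. Elementary symmetric functions of a centered vector can be bounded by applying the inequality of arithmetic and geometric means to their generating polynomial, as in [13]. Here we also need the deficit in that inequality, which improves $\varepsilon^{-1}$ to $\varepsilon^{-1/2}$ below.

**Lemma 5.1.** *Suppose that $u\in\mathbb C^N$, $\sum u_l=0$, and $\|u\|^2\le1-\varepsilon$, where $0<\varepsilon\le1/2$. There is an absolute constant $C$ such that*
$$\sum_{k=0}^{N-1}\frac{|e_k(u^{-i})|^2}{\binom{N-1}k}\le C\varepsilon^{-1/2},\qquad i=1,\dots,N.$$

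*Proof.* The case $u=0$ is trivial. Otherwise, after dilating $u$, we may assume that $\|u\|^2=1-\varepsilon$. Let $d\sigma=\pi^{-1}(1+|\zeta|^2)^{-2}d^2\zeta$ be normalized area on the Riemann sphere. Let $\theta\in[0,\pi/2]$ be the spherical distance given by
$$\cos^2\theta(\zeta,\xi)=\frac{|1+\zeta\overline\xi|^2}{(1+|\zeta|^2)(1+|\xi|^2)}.$$
Integration in polar coordinates shows that the sum in the statement equals
$$N\int\prod_{l\ne i}t_l\,d\sigma,\qquad t_l=\frac{|1+\zeta u_l|^2}{1+|\zeta|^2}.$$
Use $\log t_l\le2(\sqrt{t_l}-1)$ for $l\ne i$, and $0\le2+2(\sqrt{t_i}-1)$. Since $2(\sqrt t-1)=(t-1)-(\sqrt t-1)^2$ and $\sum_l(t_l-1)=-N\varepsilon\sin^2\theta(\zeta,0)$, we obtain
$$\prod_{l\ne i}t_l\le\exp\Big(2-N\varepsilon\sin^2\theta(\zeta,0)-\sum_{l=1}^N(\sqrt{t_l}-1)^2\Big).$$

Put $\theta_l=\arctan|u_l|$ and $D_l=|\theta(\zeta,\overline{u_l})-\theta_l|$. We have $\sqrt{t_l}=\cos\theta(\zeta,\overline{u_l})/\cos\theta_l$, and hence
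$$|\sqrt{t_l}-1|\ge\frac{2\sin(\theta_l/2)\sin(D_l/2)}{\cos\theta_l}\ge\frac{|u_l|D_l}\pi.$$
Apply convexity of the exponential with the weights $|u_l|^2/(N\|u\|^2)$. It then suffices to prove, for each $l$ and an absolute constant $c>0$, that
$$\int\exp\big(-cN\varepsilon\,\theta(\zeta,0)^2-cND_l^2\big)\,d\sigma=O\big(N^{-1}\varepsilon^{-1/2}\big).\tag{5.1}$$
A circle on the sphere meets a ball of radius $r$ in a set of length $O(r)$. Polar coordinates about $\overline{u_l}$ therefore give
$$\sigma\{\theta(\zeta,0)\le r,\ D_l\le h\}=O(rh).$$
Integrate this bound against $d(-e^{-cN\varepsilon r^2})\,d(-e^{-cNh^2})$ over $r,h>0$ to obtain (5.1). ∎

**Proposition 5.2.** *We have $\|f\|\lesssim|W|\kappa^{-1/2}$. Moreover, $\|f\|$ is nondecreasing in $\eta\ge0$.*

*Proof.* Let $A_0,B_0$ be Hermitian matrices, and put $X=F(\omega_1-A_0)^{-1}-1$ and $Y=F(\omega_2-B_0)^{-1}-1$. By (4.1),
$$(\omega_1-A_0)(1-XY)(\omega_2-B_0)=F(z-A_0-B_0).$$
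Take $A_0=\operatorname{diag}a^{-i}$ and $B_0=U(\operatorname{diag}b^{-j})U^*$. Then (3.5) gives
$$f_{ij}=W\gamma_{ij}\sum_{k=0}^{N-1}(-1)^k\frac{e_k(u^{-i})e_k(v^{-j})}{\binom{N-1}k}.$$
If $u=0$ or $v=0$, the sum is $1$. Otherwise, the sum is unchanged when $(u,v)$ is replaced by $(\lambda u,v/\lambda)$, and we can arrange that $\|u\|^2=\|v\|^2=\sqrt{1-\kappa}\le1-\kappa/2$. The Cauchy–Schwarz inequality and Lemma 5.1 bound the sum by $C\kappa^{-1/2}$. The first assertion follows because $\|\gamma\|\lesssim1$. The second holds because each $f_{ij}$ has only real zeros. ∎

We turn to $g$. The first step is to show that $T$ is nearly proportional to $R$. This requires no assumption on $z$.

**Lemma 5.3.** *For every $z\in\mathbb H$,*
$$\tau(T,R)\le\frac1{2N\eta\rho}.$$

*Proof.* Write $\tau=\tau(T,R)$ and
$$q=-\log(1-\tau^2)=\log\frac{|[T,R]|^2}{[T,T]\,\kappa}.$$
By (3.3), (4.2) and the identity $\overline d=d-2i\eta$,
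$$[T',R]=-N\langle g\overline R\rangle=-N\langle T\overline\gamma\rangle+2iN\eta\langle g\overline\gamma\rangle=-N\overline G\,[T,R]+2iN\eta\langle g\overline\gamma\rangle.$$
Together with (3.8), this gives
$$\partial_\eta q=2N\rho-4N\eta\,\Re\frac{\langle g\overline\gamma\rangle}{[T,R]}+2N\eta\frac{\|g\|^2}{[T,T]}+2\Re\Big(i\frac{[R',T]}{[R,T]}-i\frac{[R',R]}{[R,R]}\Big).$$
The last term is at least $-\tau/\eta$ by Lemma 2.1(2). Put $\beta=(\eta\|g\|^2/[T,T])^{1/2}$. Using (4.3), we find
$$\partial_\eta q\ge2N\Big(\rho-2\beta\sqrt{\rho(1-\tau^2)}+\beta^2\Big)-\frac\tau\eta\ge2N\rho\tau^2-\frac\tau\eta.$$

Suppose that $2N\eta\rho\tau>1$ at some height $\eta_0$. Since $\eta\rho$ is nondecreasing, we have $\partial_\eta q>0$ at every $\eta\ge\eta_0$ for which $\tau(\eta)\ge\tau(\eta_0)$. Thus $\tau(\eta)\ge\tau(\eta_0)>0$ for all $\eta\ge\eta_0$. This is impossible, because $T/\langle T\rangle$ and $R$ both tend to $1$ as $\eta\to\infty$. ∎

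The function $N\eta\rho$ tends to $0$ with $\eta$, by Lemma 4.1(1). At $\eta=2$ it is at least $4N/29>1$, since $\mu_A\boxplus\mu_B$ is supported in $[-2,2]$. We can therefore fix $\eta_*=\eta_*(x)\in(0,2)$ such that
$$N\eta_*\rho(\eta_*)=1.$$
Lemma 4.1(1) shows that $\eta_*\gtrsim1/N$ and $\kappa(\eta_*)\asymp N\eta_*^2$.

**Proposition 5.4.** *We have $\|g\|\lesssim\|T\|\le\sqrt2\,|\langle T\rangle|$. Moreover:*

1. *If $\eta_*\le\eta\le2$, then $|\langle T\rangle|\lesssim|W|^{-1}|\Delta|^{-1/2}$.*
2. *If $0<\eta\le\eta_*$, then $|\langle T(\eta)\rangle|\lesssim(\eta_*/\eta)^{1/2}|\langle T(\eta_*)\rangle|$.*

*Proof.* The first assertion follows from Proposition 3.3 and Lemma 2.2, since $1/N\le\delta/8$.

By (3.3) and (4.2),
$$[T',\overline R]=-N\langle gR\rangle=-N\langle T\gamma\rangle=-NG\,[T,\overline R].\tag{5.2}$$
Consider the analytic function $y=W[T,\overline R]=W[R,\overline T]$. It has no zeros, and it tends to $1$ as $\eta\to\infty$. From (5.2) and $W'=NGW$ we get
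$$\frac{y'}y=\frac{[R',\overline T]}{[R,\overline T]},\qquad\text{while}\qquad\frac{\Delta'}{2\Delta}=\frac{[R',\overline R]}{[R,\overline R]}.$$

For $\eta\ge2$, (4.4) and Cauchy's estimate give $\|R-1\|\le1/4$ and $\|R'\|\le8\eta^{-3}$. Since $R-1$ and $R'$ lie in $\mathcal E_0$ and $\|T-\langle T\rangle\|<|\langle T\rangle|$, it follows that $|y'/y|\le11\eta^{-3}$. Hence $|y|\asymp1\asymp|\Delta|$ at height $2$.

For $\eta_*\le\eta\le2$, Lemmas 2.1(2), 5.3 and 4.1(2) yield
$$\Big|\frac{y'}y-\frac{\Delta'}{2\Delta}\Big|\le\frac1{2N\eta^2\rho}\lesssim\frac{\eta_*}{\eta^2}.$$
The integral of the right side is at most $1$. Thus $|y|\asymp|\Delta|^{1/2}$ on $[\eta_*,2]$.

On this interval we also have $\tau(T,R)\le1/2$. Apply Lemma 2.1(1) with $X=T$, $Y=R$ and $c=[T,R]/\kappa$, first for $Z=1$ and then for $Z=\overline R$. This gives
$$|\langle T\rangle|\le\tfrac32|c|,\qquad|[T,\overline R]|\ge\tfrac12|c||\Delta|.$$
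Therefore $|\langle T\rangle|\le3|y|/|W\Delta|$, which proves (1). We also obtain
$$[T,T]=(1-\tau(T,R)^2)|c|^2\kappa\ge\tfrac13\kappa|\langle T\rangle|^2.$$

To prove (2), put $k=[T,T]/|\langle T\rangle|^2$. The last inequality gives $k(\eta_*)\gtrsim N\eta_*^2$. For $\eta\le\eta_*$, Lemma 2.1(3) implies
$$k(\eta)\ge\frac\eta{\eta_*}k(\eta_*)\gtrsim N\eta\eta_*.$$
By (3.8),
$$-\partial_\eta\log[T,T]=\frac{2N\eta\|g\|^2}{[T,T]}\lesssim\frac{N\eta}{k(\eta)}\lesssim\frac1{\eta_*}.$$
Hence $[T,T](\eta)\lesssim[T,T](\eta_*)$. Dividing by $k(\eta)\ge k(\eta_*)\eta/\eta_*$ proves (2). ∎

Since $|G_N'|\le\|f\|\|g\|$ by (3.4), Propositions 5.2 and 5.4 combine to give the following estimate, in which $W$ has cancelled.

**Corollary 5.5.** *We have*
$$|G_N'(x+i\eta)|\lesssim\begin{cases}\Lambda(\eta),&\eta_*\le\eta\le2,\\ (\eta_*/\eta)^{1/2}\Lambda(\eta_*),&0<\eta\le\eta_*.\end{cases}$$
*Consequently, by Lemma 4.1(3),*
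$$|G_N'|+|G'|\lesssim\min\Big\{\eta^{-2/3},\ \frac{1+N\eta\rho}{N\eta^2}\Big\},\qquad0<\eta\le2.\tag{5.3}$$

## 6. Regularity and convergence of densities

Both $\mu_N$ and $\mu_A\boxplus\mu_B$ are supported in $[-2,2]$, so nothing is lost by working in $[-3,3]$.

**Theorem 6.1.** *For each $\delta\in(0,1)$ there is a constant $C$ with the following property. Let $N\ge8/\delta$, let $A,B$ be Hermitian $N\times N$ matrices of norm at most $1$, and let $I\subset[-3,3]$ be an open interval of $\delta$-regular points. Then $\mu_N$ is absolutely continuous on $I$, and its density satisfies*
$$p_N(x)\le C,\qquad|p_N(x)-p_N(x')|\le C|x-x'|^{1/3},\qquad x,x'\in I.$$

*Proof.* We have $|G_N|\le1/2$ at height $2$, and $|G_N'|\lesssim\eta^{-2/3}$ by (5.3). Hence $G_N(x+i\eta)$ is bounded, and it converges uniformly for $x\in I$ as $\eta\downarrow0$. By Stieltjes inversion, $\mu_N$ has the density $-\pi^{-1}\Im G_N(x+i0)$ on $I$.

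Given $x,x'\in I$, put $h=|x-x'|/3\le2$. Integrating $G_N'$ along the polygonal path through $x$, $x+ih$, $x'+ih$ and $x'$ gives a total of $O(h^{1/3})$. ∎

In particular, the expected number of eigenvalues of $H$ in any interval $I'\subset I$, however short, is at most $CN|I'|$. The same argument applies to $G$, so $\mu_A\boxplus\mu_B$ has a bounded continuous density $p$ on $I$.

**Theorem 6.2.** *Under the hypotheses of Theorem 6.1, there is a constant $C$, depending only on $\delta$, such that*
$$\sup_{x\in I}|p_N(x)-p(x)|\le C\Big(\frac{\log N}N\Big)^{1/4}.$$

*Proof.* Both densities are bounded, so we may assume that $N$ is large in terms of $\delta$. We first observe that
$$|G_N(z)-G(z)|\le\frac1{N\eta}\qquad\text{whenever }S(z)\in\mathcal C.\tag{6.1}$$
Indeed, (3.3) and (3.4) give $[T',\overline S]=-NG_N$ and $[T,\overline S]=1$. In view of (5.2), inequality (6.1) is Lemma 2.1(2) with $V=T$, $X=\overline{S(z)}$ and $Y=\overline{R(z)}$.

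Next we locate points where $S\in\mathcal C$. Fix $x\in I$ and put $L=3\log N$. Since $\eta\rho\ge1/101$ at height $1/2$, there is $\eta_1\in[\eta_*,1/2]$ with $N\eta_1\rho(\eta_1)=L$. On $[\eta_1,2]$ we have $|\Delta|\ge\kappa\gtrsim\eta\gtrsim1/N$ and
$$\partial_\eta\log|W|=N\rho\ge L/\eta.$$
Write $w=|W(\eta_1)|$, so that $|W(2\eta_1)|\ge2^Lw$. Proposition 5.2 gives
$$\|f(0)\|^2\le\|f(\eta_1)\|^2\lesssim Nw^2.$$
On the other hand, $1=[T,\overline S]\le6\|f\|\|T\|$, so Proposition 5.4(1) gives
$$\|f(2\eta_1)\|^2\gtrsim4^Lw^2/N.$$
By (3.8) and the monotonicity of $\|f\|$, for $\eta\ge3\eta_1$ we have
$$[S,S](\eta)\ge-36\|f(0)\|^2+5N\eta_1^2\|f(2\eta_1)\|^2\ge w^2\big(c\,4^LN^{-2}-C'N\big),$$
where $c,C'>0$ depend only on $\delta$. This is positive for large $N$ because $4^L\ge N^4$. Thus (6.1) holds for $\eta\ge3\eta_1$.

Set $\eta_0=(L/N)^{3/4}$ and $\eta_2=\max\{\eta_0,3\eta_1\}\le2$. The monotonicity of $\eta\rho$ and of $\rho/\eta$ shows that $N\eta\rho\le9L$ for $\eta\le3\eta_1$. Apply (6.1) at height $\eta_2$ and integrate (5.3) down to the real line:
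$$|G_N(x+i0)-G(x+i0)|\lesssim\frac1{N\eta_0}+\int_0^{\eta_0}\eta^{-2/3}\,d\eta+\int_{\eta_0}^{\eta_2}\frac L{N\eta^2}\,d\eta\lesssim\Big(\frac LN\Big)^{1/4}.$$
The theorem follows by taking imaginary parts. ∎

For convergent sequences, the hypothesis can be expressed in terms of the limits. Suppose that $\mu$ and $\nu$ are probability measures, neither of which is a point mass, and put
$$D=\{s+t:\mu(\{s\})+\nu(\{t\})\ge1\}.$$
This set is finite. Indeed, one of the two masses is at least $1/2$, which leaves finitely many choices, and the other mass is then bounded below.

**Corollary 6.3.** *Let $A_N,B_N$ be Hermitian $N\times N$ matrices with uniformly bounded norms. Suppose that their eigenvalue distributions converge weakly to measures $\mu,\nu$ that are not point masses. Let $K\subset\mathbb R\setminus D$ be closed. Then $\mu_N$ is absolutely continuous on $K$ for large $N$, and its density converges uniformly on $K$ to the density of $\mu\boxplus\nu$. If $\mu\boxplus\nu$ has no atoms, then $\mu_N\to\mu\boxplus\nu$ in total variation.*

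*Proof.* After scaling, the norms are at most $1$. It suffices to prove uniform convergence on an open interval $I\subset[-3,3]$ whose closure misses $D$.

We claim that, for some $\delta>0$, all points of $I$ are $\delta$-regular for all large $N$. Otherwise, (1.1) fails along a subsequence with parameters $\delta_k\to0$, $x_k\in I$ and $s_k$. The $s_k$ are necessarily bounded, so we may assume that $x_k\to x$ and $s_k\to s$. Weak convergence gives $\mu(\{s\})+\nu(\{x-s\})\ge1$, contrary to $x\notin D$.

By Theorem 6.1, the densities are uniformly bounded and equicontinuous on $I$. Since $\mu_N\to\mu\boxplus\nu$ weakly [19], the Arzelà–Ascoli theorem gives uniform convergence. For the last assertion, choose $K$ compact with $(\mu\boxplus\nu)(K)$ arbitrarily close to $1$. ∎

## Appendix A. Sharpness of the exponents

The scales $N^{-3/4}$ and $N^{-1/4}$ are familiar from the closing of a gap in Gaussian ensembles [10, 12]. We show that they also occur here. Let $\mu$ be uniform on $\{-1/2,1/2\}$, and let $\nu$ be uniform on $\{0,\pm\sqrt{3/8}\}$. When $6$ divides $N$, choose $A$ and $B$ with $\mu_A=\mu$ and $\mu_B=\nu$. Every real point is then $1/6$-regular, and $p$ does not depend on $N$.

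**Proposition A.1.** *For these matrices, there is $c>0$ such that $\sup|p_N-p|\ge cN^{-1/4}$ for all large $N$ divisible by $6$. Moreover, the densities $p_N$ are not uniformly Hölder continuous with any exponent greater than $1/3$.*

*Proof.* To compute $G$ near $0$, we temporarily dilate both measures by $2$. Their reciprocal Cauchy transforms become $w-1/w$ and $w-w/(w^2-1/2)$. With $s=-1/\omega_2$, equations (4.1) read
$$\omega_1=\frac s{1+zs}=z+\frac s{1-s^2/2}.$$
Thus
$$(1-z^2)s^3+zs^2+2z^2s+2z=0.$$
As $z\to0$, we get $s\to0$ and $s^3\sim-2z$. Since $G=\omega_1/(\omega_1^2-1)\sim-s$, it follows that $G^3\sim2z$. Continuity and the inequality $\Im G<0$ determine the branch:
$$G(re^{i\vartheta})\sim(2r)^{1/3}e^{i(\vartheta-2\pi)/3},$$
uniformly for $0<\vartheta<\pi$. Undoing the dilation, we conclude that $\rho(z)\asymp|z|^{1/3}$ and $p(x)\asymp|x|^{1/3}$ near $0$. Since $p_N\to p$ uniformly, the second assertion follows.

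Now let $|x|\le N^{-3/4}$. For large $N$, the equation $N\eta_*\rho(\eta_*)=1$ gives $\eta_*\asymp N^{-3/4}$. Corollary 5.5 and Lemma 4.1(3) then yield
$$|G_N'(x+i\eta)|\lesssim\eta_*^{-1/6}\eta^{-1/2}\lesssim N^{1/8}\eta^{-1/2},\qquad0<\eta\le2.$$
Integrating as in Theorem 6.1, we get $|p_N(x)-p_N(0)|\lesssim N^{1/8}|x|^{1/2}$. At $x=\varepsilon N^{-3/4}$, with $0<\varepsilon<1$, this implies
$$2\sup|p_N-p|\ge|p(x)-p(0)|-|p_N(x)-p_N(0)|\ge\big(c_1\varepsilon^{1/3}-C_1\varepsilon^{1/2}\big)N^{-1/4},$$
where $c_1,C_1>0$ are absolute constants. A sufficiently small fixed $\varepsilon$ gives the first assertion. ∎
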